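\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\STAB}{STAB}
\DeclareMathOperator{\QSTAB}{QSTAB}

\title[Blow-ups of (even hole, diamond)-free graphs]{Coloring and clique minors in blow-ups of (even hole, diamond)-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every even-hole-free graph satisfies $\chi\le 2\omega-1$. For (even hole, diamond)-free graphs the bound drops to $\omega+1$, but this does not survive replacing vertices by cliques. We show that every graph obtained from an (even hole, diamond)-free graph by such replacements satisfies $\chi\le\lfloor 3\omega/2\rfloor$, and has an odd complete minor on $\chi$ vertices. These graphs are exactly the (even hole, dart, gem)-free graphs. It follows that, in (even hole, diamond)-free graphs, weighted coloring has a $3/2$-approximation algorithm, and the clique relaxation of Maximum Weight Independent Set has integrality gap at most $3/2$. We do not settle the corresponding questions for all even-hole-free graphs.
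\end{abstract}

\maketitle

\section{Introduction}

We consider finite graphs without loops or parallel edges. A graph is {\em $H$-free} if none of its induced subgraphs is isomorphic to $H$. A {\em hole} is a chordless cycle with four or more vertices, and it is {\em even} if its number of vertices is even. The {\em diamond} is $K_4$ minus an edge. The {\em dart} arises from the diamond by attaching a pendant vertex to a vertex of degree three. The {\em gem} consists of a four-vertex path and a vertex adjacent to all of it.

Let $G$ be a graph and let $w$ assign a positive integer to each vertex. The {\em blow-up} $G^w$ is obtained by replacing each vertex $v$ by a clique of size $w(v)$. Two of these cliques are joined by all possible edges if the corresponding vertices are adjacent, and by no edges otherwise. Coloring $G^w$ is the {\em weighted coloring} problem for $(G,w)$.

Chudnovsky and Seymour \cite{cs} proved that every non-null even-hole-free graph has a vertex whose neighborhood is covered by two cliques. Such graphs therefore satisfy $\chi\le2\omega-1$. This leaves two natural questions.

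\begin{question}\label{q:chi}
Is there a constant $c<2$ such that $\chi(G)\le c\,\omega(G)$ for every even-hole-free graph $G$?
\end{question}

\begin{question}\label{q:had}
Does every even-hole-free graph $G$ have a complete minor on $\chi(G)$ vertices?
\end{question}

The results of this paper fall short of answering either question in general. We answer both for the weighted version of the class of (even hole, diamond)-free graphs, the class proposed in \cite{ti1} as the next case to study beyond the pyramid-free setting. The proofs are short, and all of their structural content comes from a theorem of Kloks, M\"uller and Vu\v{s}kovi\'c \cite{kmv}.

\begin{theorem}\label{t:chi}
Every (even hole, dart, gem)-free graph $G$ satisfies $\chi(G)\le\lfloor 3\omega(G)/2\rfloor$.
\end{theorem}

An {\em odd $K_k$ minor} of a graph consists of $k$ vertex-disjoint subtrees and a $2$-coloring of their vertices, such that each tree is properly colored and every two trees are joined by an edge whose ends have the same color. In particular, it is a $K_k$ minor.

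\begin{theorem}\label{t:had}
Every (even hole, dart, gem)-free graph $G$ has an odd $K_{\chi(G)}$ minor.
\end{theorem}

The graphs in these two theorems are exactly the blow-ups of (even hole, diamond)-free graphs (Lemma~\ref{l:twins}). Theorem~\ref{t:chi} therefore has a polyhedral and an algorithmic consequence. Let $\STAB(G)$ be the convex hull of the characteristic vectors of the stable sets of $G$. Let $\QSTAB(G)$ be the set of non-negative vectors indexed by $V(G)$ whose sum on each clique is at most $1$.

\begin{theorem}\label{t:lp}
Every (even hole, diamond)-free graph $G$ satisfies $\QSTAB(G)\subseteq\frac32\STAB(G)$. Moreover, weighted coloring in this class, with weights given in binary, has a polynomial-time $\frac32$-approximation algorithm.
\end{theorem}

\subsection*{Further context}

The paper \cite{ti1} is motivated by the complexity of independent set and coloring problems in even-hole-free graphs. Hoang \cite{hoang} has since given a polynomial-time algorithm for the unweighted independent set problem in the whole class. We discuss the earlier work closest to our two theorems.

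\vspace{2ex}

\noindent{\bf Bounds on the chromatic number}

\vspace{2ex}

\noindent
The theorem of \cite{kmv} implies that (even hole, diamond)-free graphs satisfy $\chi\le\omega+1$. No additive bound holds for their blow-ups, since replacing each vertex of $C_5$ by a clique of size $t$ gives $\omega=2t$ and $\chi=\lceil 5t/2\rceil$.

Cameron, da Silva, Huang and Vu\v{s}kovi\'c \cite{cap} proved the bound $\lfloor3\omega/2\rfloor$ for (even hole, cap)-free graphs. Here a {\em cap} is a hole together with a vertex that has exactly two neighbors in it, these being adjacent. Huang, Zhou and Chang \cite{hzc} proved the bound $\lceil5\omega/4\rceil$ for (even hole, $P_7$)-free graphs. Our class contains caps and arbitrarily long paths, so it lies in neither of these classes. We do not claim that $3/2$ is the best constant for it.

The least $c$ with $\QSTAB(G)\subseteq c\STAB(G)$ is the {\em imperfection ratio} of Gerke and McDiarmid \cite{gm}. The passage from weighted coloring to this containment, used in Theorem~\ref{t:lp}, comes from their work.

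\vspace{2ex}

\noindent{\bf Clique minors in blow-ups}

\vspace{2ex}

\noindent
Question~\ref{q:had} is Hadwiger's conjecture restricted to even-hole-free graphs. The strengthening to odd minors was proposed by Gerards and Seymour. A counterexample to the unrestricted conjecture of Hadwiger has been announced in \cite{openai}.

Blow-ups are a traditional test case: Catlin \cite{catlin} used blow-ups of odd cycles to refute Haj\'os' conjecture. Casselgren and Pedersen \cite{cp} proved Hadwiger's conjecture for blow-ups of $3$-colorable graphs, whereas the graphs that we blow up have unbounded chromatic number. Our proof uses the classical device of taking Kempe chains in a critical graph as disjoint paths.

\subsection*{Terminology and notation}

We write $N(v)$ for the set of neighbors of $v$, and $N[v]=N(v)\cup\{v\}$. For a function $w$ on the vertices and a vertex set $X$, let $w(X)=\sum_{v\in X}w(v)$. Two disjoint vertex sets are {\em complete} to each other if all edges between them are present, and {\em anticomplete} if none is. A vertex is {\em simplicial} if its neighbors form a clique, and {\em bisimplicial} if they can be covered by two cliques. Distinct vertices $u,v$ are {\em twins} if $N[u]=N[v]$.

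\section{Tools}

\subsection{Thin graphs}

Call a graph {\em thin} if each of its non-null induced subgraphs has a simplicial vertex or a vertex of degree two. We use the absence of even holes only through the following result.

\begin{theorem}[\cite{kmv}]\label{t:kmv}
In every non-null (even hole, diamond)-free graph, some vertex is simplicial or has degree two. Consequently, all (even hole, diamond)-free graphs are thin.
\end{theorem}

By repeatedly deleting such a vertex and reversing the resulting order, we obtain:

\begin{lemma}\label{l:order}
The vertices of a thin graph can be ordered, in polynomial time, so that for each vertex $v$ the set $N^-(v)$ of its earlier neighbors is a clique or has size two.
\end{lemma}

\subsection{Twins}

The next observation is standard, and we include its proof.

\begin{lemma}\label{l:twins}
A graph is (even hole, dart, gem)-free if and only if it is a blow-up of an (even hole, diamond)-free graph.
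\end{lemma}

\begin{proof}
Holes, the dart and the gem have no twins. So if one of them is an induced subgraph of $F^w$, then it is an induced subgraph of $F$. Since the dart and the gem contain a diamond, this proves the ``if'' direction.

Now let $G$ be (even hole, dart, gem)-free, and let $F$ be obtained by keeping one vertex from each class of twins. Then $G$ is a blow-up of $F$, and $F$ has no twins. Suppose that $\{u,v,a,b\}$ induces a diamond in $F$, with $a,b$ non-adjacent. Since $u,v$ are not twins, we may assume that some fifth vertex $x$ is adjacent to $u$ and not to $v$. If $x$ has no neighbor in $\{a,b\}$, the five vertices induce a dart. If it has one, they induce a gem. If it has two, then $\{x,a,v,b\}$ induces a hole of length four. Each case is a contradiction.
\end{proof}

\section{Coloring blow-ups}\label{s:color}

Greedy coloring along the order of Lemma~\ref{l:order} can only be guaranteed to use about $2\omega$ colors, because a vertex may have two earlier neighbors of weight close to $\omega$. We avoid this by first making all vertices of large weight share colors. Only the part of their weight above $\omega/2$ is colored in advance, and so their neighbors lose few colors.

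\begin{theorem}\label{t:thin-chi}
Let $G$ be thin, let $w$ be a positive integer weighting of $G$, and let $\omega=\omega(G^w)$. Then $\chi(G^w)\le\lfloor3\omega/2\rfloor$.
\end{theorem}

\begin{proof}
Put $t=\lfloor\omega/2\rfloor$. We assign to each $v\in V(G)$ a set of $w(v)$ colors from $\{1,\dots,\omega+t\}$, so that adjacent vertices receive disjoint sets. Write
\[
 r(v)=\min\{w(v),t\}\qquad\text{and}\qquad e(v)=w(v)-r(v).
\]
Call $v$ {\em heavy} if $e(v)>0$. Two heavy vertices have total weight at least $2t+2>\omega$, so they are non-adjacent.

In the first phase, each heavy vertex $v$ receives the colors $1,\dots,e(v)$. Afterwards, the colors used on $N[v]$ are exactly $1,\dots,m(v)$, where
\[
 m(v)=\max_{u\in N[v]}e(u).
\]

In the second phase, we visit the vertices in the order of Lemma~\ref{l:order}. We give $v$ the $r(v)$ smallest colors not yet used on $N[v]$. At that moment, at most $m(v)+r(N^-(v))$ colors are used on $N[v]$. It therefore suffices to show that
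\begin{equation}\label{e:need}
 m(v)+r(v)+r(N^-(v))\le\omega+t .
\end{equation}

\medskip

\textit{Case 1: $v$ is heavy.} No neighbor of $v$ is heavy, so $m(v)+r(v)=w(v)$. If $N^-(v)$ is a clique, then the left side of \eqref{e:need} is at most $\omega$. Otherwise $N^-(v)=\{a,b\}$, and the left side is at most $(w(v)+w(a))+r(b)\le\omega+t$.

\medskip

\textit{Case 2: $v$ is not heavy.} Then $r(v)=w(v)\le t\le\omega-t$. Every heavy neighbor $u$ of $v$ satisfies $e(u)+w(v)=w(u)+w(v)-t\le\omega-t$. Whether or not $v$ has a heavy neighbor, it follows that
\begin{equation}\label{e:light}
 m(v)+r(v)\le\omega-t .
\end{equation}
If $|N^-(v)|=2$, then $r(N^-(v))\le2t$, and \eqref{e:need} follows from \eqref{e:light}. If $N^-(v)$ is a clique, then $r(v)+r(N^-(v))\le\omega$. Also $m(v)\le\omega-t-1\le t$ by \eqref{e:light}, since $r(v)\ge1$. So \eqref{e:need} holds again.
\end{proof}

Theorem~\ref{t:chi} follows from Lemma~\ref{l:twins}, Theorem~\ref{t:kmv} and Theorem~\ref{t:thin-chi}.

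\begin{proof}[Proof of Theorem~\ref{t:lp}]
Since $\QSTAB(G)$ is a rational polytope, it suffices to consider a rational point $x\in\QSTAB(G)$. Choose a positive even integer $N$ such that $w=Nx$ is integral, and delete the vertices of weight zero. The blow-up of the remaining graph has clique number at most $N$. By Theorems~\ref{t:kmv} and~\ref{t:thin-chi}, the vector $Nx$ is a sum of $3N/2$ characteristic vectors of possibly empty stable sets of $G$. Hence $\frac23x\in\STAB(G)$.For the algorithm, note first that $\omega(G^w)$ is computable in polynomial time, because every clique of $G$ lies in $\{v\}\cup N^-(v)$ for its last vertex $v$. We run the two phases above, keeping the colors partitioned into intervals so that all colors of an interval are used on the same vertices. Each vertex splits at most one interval in each phase, so there are at most $2|V(G)|+1$ intervals. The output lists one stable set and its multiplicity for each interval. The number of colors is at most $\frac32\omega(G^w)\le\frac32\chi(G^w)$.
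\end{proof}

\section{Clique minors in blow-ups}

\begin{theorem}\label{t:thin-had}
Every blow-up $H$ of a thin graph has an odd $K_{\chi(H)}$ minor.
\end{theorem}

\begin{proof}
Let $k=\chi(H)$. Induced subgraphs of $H$ are again blow-ups of thin graphs. So we may assume that deleting any vertex of $H$ leaves a $(k-1)$-colorable graph. In particular, $H$ has minimum degree at least $k-1$.

Write $H=G^w$ with $G$ thin. If $G$ has a simplicial vertex, then so does $H$, and $H$ contains $K_k$. Hence we may assume that some vertex of $G$ has exactly two neighbors, and that they are non-adjacent. Let $Z$ be the clique of $H$ replacing this vertex, and let $A,B$ be the cliques replacing its neighbors, with $|A|\ge|B|$.

Fix $z\in Z$ and a $(k-1)$-coloring of $H\setminus z$. Every color appears on $N(z)=(Z\setminus\{z\})\cup A\cup B$. Let $A'$ be the set of vertices of $A$ whose color does not appear on $B$, and define $B'\subseteq B$ symmetrically. Counting colors gives
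\begin{equation}\label{e:count}
 |A'|-|B'|=|A|-|B|\ge0\qquad\text{and}\qquad |Z|+|A|+|B'|=k .
\end{equation}
We claim the following.

\medskip

\noindent$(*)$ {\em For all $a\in A'$ and $b\in B'$, some path from $a$ to $b$ uses only the colors of $a$ and $b$, and has interior disjoint from $Z\cup A\cup B$.}

\medskip

The vertices $a$ and $b$ are the only neighbors of $z$ with these two colors. Suppose that they lie in different components of the subgraph induced by the two color classes. Exchanging the two colors on the component of $a$ then frees a color for $z$, a contradiction. This proves $(*)$.

\medskip

By \eqref{e:count}, we can choose distinct vertices $a_b\in A'$ for $b\in B'$. Let $P_b$ be a path from $a_b$ to $b$ as in $(*)$. These paths use disjoint pairs of colors, so they are vertex-disjoint. Each has odd length, and this length is at least three because $A$ is anticomplete to $B$.

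Let $T_b=P_b\setminus a_b$, and let $p_b$ be the end of $T_b$ other than $b$. The vertex $p_b$ lies outside $A$ and is adjacent to $a_b$. Since the vertices of $A$ are pairwise twins, $p_b$ is complete to $A$.

Take as trees the paths $T_b$ for $b\in B'$, and the single vertices of $Z\cup A$. By \eqref{e:count} there are $k$ trees. Color $Z\cup A$ red. Each $T_b$ has even length, so we can color it properly in red and blue with both ends red. It remains to find a red edge between any two trees:
\begin{itemize}
\item two vertices of $Z\cup A$ are adjacent;
\item $T_b$ and $T_{b'}$ are joined by the edge $bb'$;
\item $T_b$ is joined to each vertex of $Z$ through $b$, and to each vertex of $A$ through $p_b$.
\end{itemize}
So the trees form an odd $K_k$ minor.
\end{proof}

Theorem~\ref{t:had} follows from Lemma~\ref{l:twins}, Theorem~\ref{t:kmv} and Theorem~\ref{t:thin-had}.

\section{Limits of elimination orderings}

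We finish with two examples showing that further progress needs more than the known elimination orderings. Both adapt the pigeonhole construction of Tutte \cite{tutte}. The first shows that Theorem~\ref{t:thin-chi} is sharp, so Theorem~\ref{t:kmv} alone cannot give a better constant in Theorem~\ref{t:chi}.

\begin{remark}
For every $t\ge1$, some blow-up of a thin graph has clique number $2t$ and chromatic number $3t$.
\end{remark}

\begin{proof}
Take more than $\binom{3t-1}{t}$ disjoint edges $u_iv_i$. For each ordered pair $i\ne j$, add a vertex $z_{ij}$ adjacent to $u_i$ and $v_j$. This graph is thin and triangle-free. Give every vertex weight $t$. In a weighted coloring with $3t-1$ colors, two vertices $u_i,u_j$ receive the same set. Then $u_i$, $v_j$ and $z_{ij}$ receive pairwise disjoint sets, which needs $3t$ colors. The upper bound is Theorem~\ref{t:thin-chi}.
\end{proof}

The second shows that the theorem of \cite{cs} alone cannot answer Question~\ref{q:chi}.

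\begin{remark}
For every $\omega\ge2$, some graph has clique number $\omega$, chromatic number $2\omega-1$, and a bisimplicial vertex in each of its non-null induced subgraphs.
\end{remark}

\begin{proof}
Take $\omega\binom{2\omega-2}{\omega-1}$ pairwise anticomplete cliques of size $\omega-1$. For each choice $M_1,\dots,M_\omega$ of $\omega$ of them, add a new clique $\{b_1,\dots,b_\omega\}$, and make $b_i$ complete to $M_i$ for each $i$. The clique number is $\omega$. The new vertices are bisimplicial, and deleting them leaves a disjoint union of cliques. So every non-null induced subgraph has a bisimplicial vertex, and $\chi\le2\omega-1$.

In a coloring with $2\omega-2$ colors, some $\omega$ of the original cliques receive the same set of $\omega-1$ colors. The new clique attached to them needs $\omega$ further colors, a contradiction.
\end{proof}

\end{document}
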